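\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title[The number of finite simple skew braces]{Commutator deformations and the number of finite simple skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

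\begin{document}

\begin{abstract}
Finite simple skew braces have so far been studied mainly through explicit families. We determine how fast their number grows. Up to isomorphism, there are
\[
n^{\left(\frac2{27}+o(1)\right)(\log_2n)^2}
\]
simple skew braces of order at most $n$. This is also the Higman--Sims--Pyber formula for the number of all finite groups of order at most $n$. The constant $2/27$ is attained by simple skew braces whose additive group is nilpotent of class two, whereas the constant for simple left braces is strictly smaller. Hence almost all finite simple skew braces have non-abelian additive group. More precisely, we find the optimal contribution of each prime. The upper bound makes no assumption on the additive or the multiplicative group. It rests on a regularity theorem for arbitrary finite groups, which reduces the enumeration to a problem about equivariant alternating maps.
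\end{abstract}

\maketitle

\section{Introduction}

The classification of finite simple skew braces is one of the basic open problems of the theory. For abelian additive groups, the first non-trivial examples are due to Bachiller~\cite{Bachiller18}, and asymmetric products~\cite{CCS16} have supplied many more~\cite{BCJO19,CJO20}. In his survey~\cite{Vendramin24}, Vendramin points out how little is known when the additive group is not abelian. Two examples of order $12$ appear in~\cite{KSV21}, Byott found a family of order $p^pq$~\cite{Byott26}, and Damele obtained towers of examples from wreath products~\cite{DameleKW}. Very recently, Damele~\cite{DameleIB} gave the first examples with non-abelian nilpotent additive group, by deforming the addition of a simple left brace along an alternating map.

These constructions do not tell us how large the class to be classified is, or whether the non-abelian examples are exceptions or the rule. We know of no earlier estimate for the number of finite simple skew braces. For groups the picture is clear. There are at most two simple groups of any given order, while the theorems of Higman~\cite{Higman60}, Sims~\cite{Sims65} and Pyber~\cite{Pyber93} show that there are $n^{(2/27+o(1))(\log n)^2}$ groups of order at most $n$. Here and below $\log=\log_2$, and objects are counted up to isomorphism. We prove that simple skew braces obey the second formula.

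\medskip
\noindent\textbf{Theorem A.}
\emph{The number of simple skew braces of order at most $n$ is
\[
n^{\left(\frac2{27}+o(1)\right)(\log n)^2}.
\]
The same formula holds for the number of those whose additive group is nilpotent of class exactly two.}
\medskip

Thus, to leading order, a classification of the finite simple skew braces must contain as much information as a list of all finite groups. Theorem~A follows from a result which identifies the contribution of each prime. Put
\[
c_2=\frac2{27},\qquad c_p=\frac4{27}\quad\text{for odd primes }p.
\]

\noindent\textbf{Theorem B.}
\emph{\textup{(i)} The number of simple skew braces of order $n=\prod_pp^{k_p}$ is at most
\[
2^{o((\log n)^3)}\prod_p p^{c_pk_p^3}.
\]
\textup{(ii)} Fix a prime $p$, and let $q=3$ if $p=2$ and $q=2$ otherwise. For large $k$ there are at least $p^{c_pk^3-O(k^{5/2})}$ simple skew braces of order $p^kq^p$ whose additive groups are nilpotent of class exactly two and whose multiplicative groups are all isomorphic. In particular, no $c_p$ can be lowered.}
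\medskip

The proof also separates abelian from non-abelian type.

\medskip
\noindent\textbf{Corollary C.}
\emph{There is a constant $c<2/27$ such that the number of simple left braces of order at most $n$ lies between $n^{(1/27-o(1))(\log n)^2}$ and $n^{(c+o(1))(\log n)^2}$. Fix $0<\eta<1$. Among the simple skew braces of order at most $n$, the proportion which have non-abelian additive group and order divisible by a power of $2$ exceeding $n^{1-\eta}$ tends to $1$.}
\medskip

We do not determine the exact constant for simple left braces.

The examples in Theorem~B(ii) combine the asymmetric products of two trivial braces used in~\cite{BCJO19,CJO20} with the deformation idea of~\cite{DameleIB}, and they are counted by Higman's method. The main work is the upper bound. Since there are no ideals, one cannot build a simple skew brace by successive extensions. We work instead in the group $(B,+)\rtimes_\lambda(B,\circ)$, to which we apply the following theorem. We write $d(M)$ for the least number of generators of a group $M$.

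\medskip
\noindent\textbf{Theorem D.}
\emph{For every $\varepsilon>0$ there is a constant $C$ such that every finite group $\Gamma$ has normal subgroups $A\le M\le\Gamma^*$ with the following properties:
\begin{enumerate}
\item[\textup{(R1)}] $|\Gamma:\Gamma^*|\le C$, and $\Gamma^*/M$ is abelian;
\item[\textup{(R2)}] $d(M)\le\varepsilon\log|\Gamma|+C$;
\item[\textup{(R3)}] $A$ is a subgroup of index at most $C$ in $Z(M)$, and $[A,\Gamma^*]$ has order at most $C$ and is centralized by $\Gamma^*$.
\end{enumerate}}
\medskip

The idea of placing commutators inside a subgroup with few generators goes back to Sims~\cite{Sims65}. Theorem~D shows that, apart from a negligible amount of data, two skew braces differ only by an alternating map which deforms the commutators of $\Gamma^*$. Simplicity then restricts these maps in two ways. There is no ideal inside $A$, which leads to the constant $4/27$. There is no trivial quotient, which halves this constant when $p=2$. The classification of finite simple groups enters only through a theorem of Lubotzky.

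Section~2 fixes notation and states the group-theoretic results that we quote. Theorem~D is proved in Section~3. Section~4 reduces the enumeration to commutator deformations, and Section~5 counts them and proves Theorem~B(i). Section~6 constructs the extremal family and completes the proofs of Theorems~A and~B and Corollary~C.

\section{Preliminaries and the associated group}

\subsection{Skew braces}
Our conventions are those of~\cite{GV17}. In a skew brace $(B,+,\circ)$ the two group laws are related by $a\circ(b+c)=a\circ b-a+a\circ c$, and $\lambda_a(b)=-a+a\circ b$ defines an action of $(B,\circ)$ on $(B,+)$ by automorphisms. An \emph{ideal} is a $\lambda$-invariant subset which is a normal subgroup for both laws. We call $B\neq0$ \emph{simple} if it has no ideals other than $0$ and $B$. A \emph{left brace} is a skew brace with abelian additive group. Group commutators are $[a,b]=aba^{-1}b^{-1}$.

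For a finite skew brace $B$ put
\[
N=(B,+),\qquad G=(B,\circ),\qquad\Gamma=N\rtimes_\lambda G .
\]
The maps $g\mapsto g_0=(0,g)$ and $g\mapsto g_1=(g,g)$ are homomorphisms $G\to\Gamma$. Their images $G_0$ and $G_1$ are complements to $N$, and they intersect trivially, so $\Gamma=G_0G_1$. The map
\[
\pi:G\longrightarrow N,\qquad\pi(g)=g_1g_0^{-1},
\]
is the identity on the underlying set. Thus $B$ can be recovered from $(\Gamma,N,G_0,G_1)$. A normal subgroup $J\le N$ of $\Gamma$ is an ideal exactly when $\pi^{-1}(J)$ is a normal subgroup of $G$.

The subgroup $[N,\Gamma]$ is an ideal, because $\pi$ induces a homomorphism $G\to N/[N,\Gamma]$. If it is zero, then $B$ is a trivial left brace. Hence
\begin{equation}\label{eq:perfect}
N=[N,\Gamma]\qquad\text{if $B$ is simple and $|B|$ is not prime.}
\end{equation}

For a normal subgroup $S$ of $\Gamma$, put $S_N=S\cap N$ and $S_G=\{g\in G:g_0,g_1\in S\}$. Then $S_G$ is normal in $G$ and $\pi(S_G)\subseteq S_N$. The subgroup
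\[
S^\flat=S_N(S_G)_0=S_N(S_G)_1
\]
is normalized by $G_0$ and by $G_1$, so it is normal in $\Gamma$. Its index is at most $|\Gamma:S|^3$.

\subsection{Three results on finite groups}
We use Schreier's bound $d(H)\le|\Gamma:H|\,d(\Gamma)$ for $H\le\Gamma$, Schur's bound for $|\Gamma'|$ in terms of $|\Gamma:Z(\Gamma)|$, and the following theorems. The first is a quantitative form of a theorem of Schlichting.

\begin{theorem}[Bergman--Lenstra~\cite{BL89}]\label{thm:BL}
Let $\Delta\le\Gamma$ satisfy $|\Delta:\Delta\cap x\Delta x^{-1}|\le b$ for all $x\in\Gamma$. Then $\Gamma$ has a normal subgroup $M$ such that $|\Delta:\Delta\cap M|$ and $|M:\Delta\cap M|$ are bounded in terms of $b$.
\end{theorem}

\begin{theorem}[P.~M.~Neumann~\cite{Neumann89}; see also~\cite{Eberhard15}]\label{thm:Neumann}
If two random elements of a finite group commute with probability at least $\gamma>0$, then the group has a normal subgroup whose index and whose derived subgroup's order are bounded in terms of $\gamma$.
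\end{theorem}

\begin{theorem}[Lubotzky~\cite{Lubotzky01}]\label{thm:Lubotzky}
There is an absolute constant $c$ such that at most $n^{cd\log n}$ groups of order $n$ can be generated by $d$ elements.
\end{theorem}

\section{A regularity theorem for finite groups}

We first treat a subgroup which grows slowly when generators are added.

\begin{lemma}\label{lem:slow}
There is a function $f$ with the following property. Let $\Delta$ be a subgroup of a finite group $\Gamma$ such that $|\langle\Delta,x_1,\dots,x_r\rangle:\Delta|\le b^r$ for all $r\ge1$ and all $x_1,\dots,x_r\in\Gamma$. Then there are normal subgroups $M\le\Gamma^*$ of $\Gamma$ such that $\Gamma^*/M$ is abelian and
\[
|\Gamma:\Gamma^*|,\quad|\Delta:\Delta\cap M|,\quad|M:\Delta\cap M|\ \le\ f(b).
\]
\end{lemma}

\begin{proof}
We have $|\Delta:\Delta\cap x\Delta x^{-1}|\le|\langle\Delta,x\rangle:x\Delta x^{-1}|\le b$. Let $M_0$ be the normal subgroup given by Theorem~\ref{thm:BL}, and put $Q=\Gamma/M_0$. Any $r$ elements of $Q$ generate a subgroup of order at most $c^r$, where $c$ depends only on $b$. Fix $r$ with $r!>c^r$.

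Choose $x_1,\dots,x_r\in Q$ independently and uniformly. Put $x_0=1$ and $Q_j=\langle x_0,\dots,x_j\rangle$. Consider the events
\[
x_{j+1}\,x_ix_{i'}^{-1}\,x_{j+1}^{-1}\in Q_j\qquad(0\le i<i'\le j<r).
\]
If none occurs, then for each $j$ the cosets $Q_jx_{j+1}x_i$ with $0\le i\le j$ are distinct. This gives $|Q_r|\ge r!$, which is impossible. So at least one of these events always occurs.

Given $x_1,\dots,x_j$, the displayed event has probability at most $c^r/|g^Q|$, where $g^Q$ is the conjugacy class of $g=x_ix_{i'}^{-1}$. The element $g$ is uniformly distributed, and the mean of $1/|g^Q|$ is the commuting probability of $Q$. Hence this probability is at least $r^{-3}c^{-r}$. Let $\Gamma^*/M_0$ be the subgroup given by Theorem~\ref{thm:Neumann}, and let $M/M_0$ be its derived subgroup.
\end{proof}

The next proof uses a rapidly increasing sequence of parameters, as in the strong regularity lemma for graphs~\cite{AFKS00}.

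\begin{proof}[Proof of Theorem~D]
Put $\ell=\log|\Gamma|$ and $s=\lceil1/\varepsilon\rceil$. ``Bounded'' will mean bounded in terms of $\varepsilon$. Define $t_1=1$ and $t_{i+1}=t_i+f(2^{t_i})/\varepsilon$.

Start with $\Delta=1$. As long as adjoining some $r$ elements multiplies $|\Delta|$ by more than $2^{rt_{s+1}}$, adjoin them. Call the result $\Delta_{s+1}$. Continue from there with $t_s$ in place of $t_{s+1}$, and so on. We obtain subgroups $\Delta_{s+1}\le\dots\le\Delta_1$ such that $d(\Delta_i)\le\ell/t_i$ and Lemma~\ref{lem:slow} applies to $\Delta_i$ with $b=2^{t_i}$.

For some $i\le s$ we have $|\Delta_i:\Delta_{i+1}|\le2^{\varepsilon\ell}$. Let $M\le\Gamma^*$ be the subgroups obtained from $\Delta_i$, and put $f_i=f(2^{t_i})$. The group $M\cap\Delta_{i+1}$ has index at most $f_i$ in $\Delta_{i+1}$, so it is generated by at most $f_i\ell/t_{i+1}\le\varepsilon\ell$ elements. Its index in $M$ is at most $f_i2^{\varepsilon\ell}$. Therefore $d(M)\le2\varepsilon\ell+\log f_i$.

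Put $c=|\Gamma:\Gamma^*|$ and $b=2^{c/\varepsilon}$. An element $x\in\Gamma^*$ has at most $c$ conjugates modulo $M$. If $|C_\Gamma(M):C_\Gamma(\langle M,x\rangle)|>b$ for some such $x$, adjoin these conjugates to $M$. This can be done at most $\varepsilon\ell/c$ times, so it increases $d(M)$ by at most $\varepsilon\ell$. At the end, $Z=Z(M)$ satisfies $|Z:C_Z(x)|\le b$ for all $x\in\Gamma^*$.

It follows that $Z\rtimes(\Gamma^*/M)$ has commuting probability at least $b^{-2}$. Intersect the subgroup given by Theorem~\ref{thm:Neumann} with the two factors. We get subgroups $A\le Z$ and $M\le\Gamma_1\le\Gamma^*$, of bounded index in $Z$ and $\Gamma^*$ respectively and normal in $\Gamma^*$, such that $[A,\Gamma_1]$ has bounded order. Each has at most $c$ conjugates in $\Gamma$. Passing to the intersections of these conjugates, we may assume that both are normal in $\Gamma$. Finally, replace $\Gamma^*$ by the centralizer of $[A,\Gamma_1]$ in $\Gamma_1$, which contains $M$ and has bounded index. This proves the theorem with $3\varepsilon$ in place of $\varepsilon$.
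\end{proof}

\section{Commutator deformations}

Fix $\varepsilon>0$ and a composite integer $n$, and put $\ell=\lceil\log n\rceil$. In Sections~4 and~5, the word ``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on $\varepsilon$.

\subsection{Types}
Let $\Psi$ be a free group of rank $\ell$. Let $\Phi=\Psi_0*\Psi_1$ be the free product of two copies of $\Psi$, with embeddings $w\mapsto w_i$, and define $\nu:\Phi\to\Psi$ by $\nu(w_0)=\nu(w_1)=w$.

For each simple skew brace $B$ of order $n$, choose an epimorphism $\Psi\to G$, written $w\mapsto\bar w$. Define $\varphi:\Phi\to\Gamma$ by $\varphi(w_i)=\bar w_i$. Then $\varphi(\Psi_i)=G_i$ and $\varphi(\ker\nu)=N$. Hence $\ker\varphi$ determines $B$.

Choose also $A\le M\le\Gamma^*$ as in Theorem~D, and identify $M$ with a fixed representative of its isomorphism class.

\begin{definition}
The \emph{type} of $B$ consists of:
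\begin{enumerate}
\item[(1)] the group $M$ and its subgroups $A$, $M\cap N$, $M\cap G_0$ and $M\cap G_1$;
\item[(2)] the homomorphism $\Phi\to\Aut(M)$ induced by $\varphi$ and conjugation;
\item[(3)] the subgroup $R=\varphi^{-1}(M)$ and the map $R\to M/A$ induced by $\varphi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:types}
There are at most $2^{c_0\varepsilon\ell^3+O(\ell^2)}$ types, where $c_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $|M|\le n^2$ and $d(M)\le d:=2\varepsilon\ell+C$. Theorem~\ref{thm:Lubotzky} gives the required bound for the number of groups $M$, and each has at most $2^{4\ell^2}$ subgroups. Since $|\Aut(M)|\le n^{2d}$, there are at most $n^{4d\ell}$ choices in (2).

There are $2^{O(\ell)}$ possibilities for the normal subgroup $\Phi^*=\varphi^{-1}(\Gamma^*)$, which is free of rank $O(\ell)$. The group $R$ contains $[\Phi^*,\Phi^*]$ and has index at most $n^2$ in $\Phi^*$, which leaves $2^{O(\ell^2)}$ possibilities. Moreover, $R$ is generated as a normal subgroup of $\Phi$ by $O(\ell^2)$ elements. The map $\varphi|_R$ is $\Phi$-equivariant, and (2) determines it modulo $Z(M)$. So there are at most $C^{O(\ell^2)}$ choices for the map $R\to M/A$.
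\end{proof}

\subsection{Skew braces of a given type}
Fix a simple skew brace $B$ of order $n$, with the choices above. We write $A$ additively. Let $\cD$ be the abelian group of all $\Phi$-equivariant homomorphisms $\delta:R\to A$ such that
\begin{equation}\label{eq:delta}
\delta(R\cap\ker\nu)\le N,\qquad\delta(R\cap\Psi_0)\le G_0,\qquad\delta(R\cap\Psi_1)\le G_1.
\end{equation}

\begin{lemma}\label{lem:torsor}
At most $|\cD|$ simple skew braces have the same type as $B$.
\end{lemma}

\begin{proof}
This is the classical comparison of two extensions with the same outer action. Let $B'$, with map $\varphi'$, have the same type as $B$. For $r\in R$ put $\delta(r)=\varphi'(r)\varphi(r)^{-1}$. This element lies in $A$ by (3). Since $A\le Z(M)$, the map $\delta$ is a homomorphism. It is equivariant by (2), and it satisfies \eqref{eq:delta} by (1). Finally, $\delta$ determines $\varphi'|_R$, hence $\ker\varphi'$, and hence $B'$.
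\end{proof}

Now put
\[
V=(\Gamma^*)^\flat/M^\flat,\qquad Y=\Gamma^*_N/M_N,\qquad X=\Gamma^*_G/M_G .
\]
By (R1) these groups are abelian, and we write them additively. The group $V$ is a $\Gamma$-module with submodule $Y$, and $X$ is a $G$-module. The maps $x\mapsto x_i$ embed $X$ as a $G_i$-submodule $X_i$ of $V$, and
\[
V=Y\oplus X_0=Y\oplus X_1 .
\]
We denote the homomorphism $x\mapsto x_1-x_0$ from $X$ to $Y$ again by $\pi$.

The group $V$ acts on $A$ by conjugation. By (R3), the bracket $[u,a]=u\cdot a-a$ is a biadditive equivariant map $V\times A\to A$. The group $[V,A]$ has bounded order and is centralized by $V$.

\begin{lemma}\label{lem:top}
The subgroups $\pi X$ and $Y'=[Y,\Gamma]+\pi[X,G]$ have bounded index in $Y$.
\end{lemma}

\begin{proof}
The subset $\pi(\Gamma^*_G)$ of $\Gamma^*_N$ has at least $n/C^2$ elements, so $|Y:\pi X|\le C^2$. Since $G_0$ and $G_1$ generate $\Gamma$,
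\[
[V,\Gamma]=[Y,\Gamma]+[X,G]_0+[X,G]_1=Y'\oplus[X,G]_0 .
\]
Let $\bar\Gamma$ be the quotient of $\Gamma$ by the preimage of $[V,\Gamma]$. It has a central subgroup of bounded index, so $\bar\Gamma'$ has bounded order by Schur's theorem. By \eqref{eq:perfect}, $\bar\Gamma'$ contains the image of $N$, and hence a copy of $Y/Y'$.
\end{proof}

Put $E=\varphi^{-1}((\Gamma^*)^\flat)$ and $D=[E,E]\le R$. The group $E$ has bounded index in $\Phi$, so it is free of rank $O(\ell)$. It follows that $R/D$ is generated by $O(\ell)$ elements. Choose a subset $\Sigma\subseteq Y$ of bounded size which generates $Y$ modulo $\pi X$ and also modulo $Y'$. Lift each $\sigma\in\Sigma$ to $\tilde\sigma\in E$.

Let $\cT$ be the group of those $\delta\in\cD$ which vanish on a fixed set of $O(\ell)$ generators of $R$ modulo $D$, and on all $[\tilde\sigma,e]$ with $\sigma\in\Sigma$ and $e$ in a fixed basis of $E$. Then
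\begin{equation}\label{eq:index}
|\cD:\cT|\le|A|^{O(\ell)}=2^{O(\ell^2)},
\end{equation}
and every $\delta\in\cT$ satisfies $\delta(R)=\delta(D)$ and $\delta([\tilde\sigma,E])=0$.

For a subgroup $\cS\le\cT$ put
\[
A_\cS=\sum_{\delta\in\cS}\delta(R),\qquad J_\cS=(A_\cS)_N,\qquad I_\cS=(A_\cS)_G,\qquad F_\cS=[V,A_\cS].
\]
Here $A_\cS$ is a normal subgroup of $\Gamma$, and $\pi:I_\cS\to J_\cS$ is an injective homomorphism. For $\delta\in\cS$ and $u,u'\in V$, choose lifts $\tilde u,\tilde u'\in E$ and define
\[
T_\delta(u,u')=\delta([\tilde u,\tilde u'])\pmod{F_\cS}.
\]
We call $T_\delta$ the \emph{commutator deformation} of $\delta$. Statements about its values are understood modulo $F_\cS$.

\begin{proposition}\label{prop:T}
Let $\cS\le\cT$. The following hold.
\begin{enumerate}
\item[\textup{(T1)}] $A_\cS=J_\cS\oplus(I_\cS)_i$ and $F_\cS=(F_\cS\cap N)\oplus[X,I_\cS]_i$ for $i=0,1$.
\item[\textup{(T2)}] $T_\delta$ is well defined, biadditive, alternating and $\Gamma$-equivariant, and it depends additively on $\delta$. The values of the maps $T_\delta$ with $\delta\in\cS$ generate $A_\cS/F_\cS$.
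\item[\textup{(T3)}] For $x,x'\in X$ there is $c\in I_\cS$ with $T_\delta(x_i,x_i')=c_i$ for $i=0,1$. The values $T_\delta(V,Y)$ lie in $J_\cS$, and as $\delta$ runs over $\cS$ they generate $J_\cS$ modulo $F_\cS\cap N$.
\item[\textup{(T4)}] $[u,T_\delta(u',u'')]+[u',T_\delta(u'',u)]+[u'',T_\delta(u,u')]=0$ for all $u,u',u''\in V$.
\item[\textup{(T5)}] If $\cS\ne0$, then $\pi I_\cS\ne J_\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
The endomorphisms $e\mapsto\nu(e)_i$ of $\Phi$ map $E$ into $E$, and hence $D$ into $D$. Let $r\in D$ and $w=\nu(r)$. By \eqref{eq:delta}, we have $\delta(w_0)=c_0$ and $\delta(w_1)=c_1'$ for some $c,c'\in G$. Both $w_1w_0^{-1}$ and $rw_0^{-1}$ lie in $R\cap\ker\nu$. Therefore $c=c'\in I_\cS$ and $\delta(r)\in J_\cS+c_0$. This proves the first part of (T1). The second follows because $[Y,A_\cS]$ and $[V,J_\cS]$ lie in $N$.

If $r\in R$, and $e\in E$ has image $u\in V$, then
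\begin{equation}\label{eq:bracket}
\delta([e,r])=[u,\delta(r)]\in F_\cS .
\end{equation}
Together with the commutator expansion formulas and $\delta(R)=\delta(D)$, this gives (T2).

For (T3), lift $x_i$ and $x'_i$ to $w_i$ and $w'_i$ with $w,w'\in\Psi$, and apply the first paragraph to $[w,w']_0$. Elements of $Y$ lift to $\ker\nu$, so $T_\delta(V,Y)$ lies in $J_\cS$. The statement on generation follows from (T2) by projecting along $(I_\cS)_0$.

Applying $\delta$ to the Hall--Witt identity in $E$ and using \eqref{eq:bracket} gives (T4).

Finally, if $\pi I_\cS=J_\cS$, then $J_\cS$ is an ideal of $B$. If it is zero, then $\cS=0$. If it is $N$, then $A_\cS=\Gamma$, so $\Gamma$ is abelian, contrary to \eqref{eq:perfect}.
\end{proof}

Let $Y_\Sigma$ be the submodule generated by $\Sigma$. For $\delta\in\cT$ we have $T_\delta(Y_\Sigma,V)=0$, and by (T4) the group $Y_\Sigma$ centralizes $A_\cT$. We may therefore replace $V$ and $Y$ by $V/Y_\Sigma$ and $Y/Y_\Sigma$. Proposition~\ref{prop:T} remains true, and from now on
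\begin{equation}\label{eq:onto}
Y=\pi X,\qquad Y=[Y,\Gamma]+\pi[X,G].
\end{equation}

When only left braces are counted, we take $B$ to be a left brace and add to the definition of $\cD$ the condition $\delta([\ker\nu,\ker\nu])=0$. Everything above remains valid, and in addition $T_\delta(Y,Y)=0$. We call this \emph{the abelian case}.

\section{The upper bound}

Fix a prime $p$ dividing $n$, and let $p^k$ be the $p$-part of $n$. For a finite abelian $p$-group $U$ write $\dim U=\log_p|U|$, so that $\dim\Hom(U,U')\le\dim U\dim U'$. We prove the following bound for the Sylow $p$-subgroup $\cT_p$ of $\cT$.

\begin{theorem}\label{thm:count}
We have $\dim\cT_p\le c_pk^3+O(k^2)$. In the abelian case with $p=2$, the constant $c_2$ can be replaced by an absolute constant $c'<2/27$.
\end{theorem}

The maps in $\cT_p$ take values in a $p$-group. By biadditivity we may replace $V$, $X$ and $Y$ by their Sylow $p$-subgroups. Put $m=\dim X$ and $v=\dim Y$. For every $\cS\le\cT_p$ we have $J_\cS\le M_N$ and $I_\cS\le M_G$, so
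\begin{equation}\label{eq:sizes}
v\le m,\qquad v+\dim J_\cS\le k,\qquad m+\dim I_\cS\le k .
\end{equation}
We descend from $\cT_p$ to $0$ through a chain of subgroups, and compare each index with the accompanying decrease of $J_\cS$.

\subsection{Linear steps}
Put $\theta=v^2$ if $p$ is odd and $\theta=(v+1)^2/2$ if $p=2$. In the abelian case with $p=2$, put $\theta=(v+1)^2/4$ instead. Call $\cS$ \emph{blocked} if $J_\cS=\pi I_\cS+(F_\cS\cap N)$.

\begin{lemma}\label{lem:linear}
If $\cS$ is not blocked, then it has a subgroup $\cS'$ such that $t=\dim J_\cS/J_{\cS'}$ is positive and $\dim\cS/\cS'\le\theta t$.
\end{lemma}

\begin{proof}
By (T1), there is a non-zero homomorphism $\xi:A_\cS\to\F_p$ which vanishes on $(I_\cS)_0$, $(I_\cS)_1$ and $F_\cS$. Let $\Omega$ be the space of forms $\xi T_\delta$ with $\delta\in\cS$, and let $\cS'$ be the kernel of $\cS\to\Omega$. Then $A_{\cS'}\le\ker\xi$, so $t\ge1$.

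By (T3), every $\omega\in\Omega$ vanishes on $X_0\times X_0$ and on $X_1\times X_1$. By \eqref{eq:onto}, $V=X_0+X_1$. Thus $\omega$ is determined by the values $\omega(x_0,x'_1)$. These depend only on $\pi x$ and $\pi x'$, because $x_0=x_1$ for $x\in\ker\pi$. Hence $\dim\Omega\le v^2$. In the abelian case $\omega(x_0,x_1')$ is symmetric in $x$ and $x'$, so $\dim\Omega\le v(v+1)/2$. This proves the lemma unless $p=2$ and $t=1$.

In the remaining case $J_\cS\cap\ker\xi=J_{\cS'}$ is a $\Gamma$-submodule of index two, so $\xi$ is invariant on $J_\cS$. By (T1), $\xi$ is invariant under $G_0$ and $G_1$. Thus all forms in $\Omega$ are $\Gamma$-invariant.

Let $\Omega'\ne0$ be a subspace of $\Omega$, let $W$ be the common radical of its forms, and put $r=\dim Y/(Y\cap W)$. If $\pi x\in W$, then $x_0$ and $x_1$ are orthogonal to both $X_0$ and $X_1$, so they lie in $W$. It follows that $X'=\pi^{-1}(Y\cap W)$ is a $G$-submodule, that $X/X'\cong Y/(Y\cap W)$, and that $\dim V/W\le2r$. In particular $r>0$.

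By \eqref{eq:onto}, there is $y=\pi x$ such that either $\Gamma$ moves $y$ modulo $Y\cap W$, or $G$ moves $x$ modulo $X'$. The condition $\omega(y,V)=0$ defines a subspace of $\Omega'$ of codimension at most $2r$. By the previous paragraph, the radical of this subspace contains $\Gamma y$ and $\pi(Gx)$. So $r$ decreases by at least two. Repeating the argument, we obtain
\[
\dim\Omega\le2v+2(v-2)+2(v-4)+\dots\le(v+1)^2/2,
\]
where the sum runs over the positive terms. In the abelian case each codimension is at most $r$, and the bound is halved.
\end{proof}

\begin{lemma}\label{lem:central}
If $V$ centralizes $J_\cS$, then $\dim\cS\le\theta\dim J_\cS$.
\end{lemma}

\begin{proof}
Taking $u\in Y$ in (T4) shows that $Y$ centralizes $A_\cS$. For $x\in X$ and $c\in I_\cS$ we then have
\[
\pi[x,c]=[x_1,c_1]-[x_0,c_0]=[\pi x,c_1]+[x_0,\pi c]=0 .
\]
Hence $F_\cS=0$. By (T5), no non-zero subgroup of $\cS$ is blocked. Now apply Lemma~\ref{lem:linear} repeatedly.
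\end{proof}

\subsection{Vector steps}
The group $F_\cS$ has bounded order, but it cannot be ignored, because it may block the linear steps. We deal with it by removing the action of $V$ one vector at a time. In this subsection $m$ may be any upper bound for $\dim X$.

Fix a subgroup $\cB\le\cT_p$ and put
\[
F=F_\cB,\qquad K=C_{J_\cB}(V),\qquad b=\dim K .
\]
Note that $F\cap N\le K$. For $\cS\le\cB$ put $h(\cS)=\dim J_\cS/(J_\cS\cap K)$. The \emph{rank} of $u\in V$ with respect to $\cS$ is $\dim J_\cS/C_{J_\cS}(\Gamma u)$. Call $u$ \emph{inert} for $\cS$ if $T_\delta(u,V)\subseteq K+F$ for all $\delta\in\cS$. The inert elements form a $\Gamma$-submodule of $V$, which centralizes $A_\cS$ by (T4).

\begin{lemma}\label{lem:vector}
Suppose that the inert submodule of $\cS\le\cB$ has dimension at least $l$, and let $u\in X_0\cup X_1\cup Y$ have rank $t\ge1$. Put $\cS'=\{\delta\in\cS:T_\delta(u,V)\subseteq K+F\}$. Then
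\[
h(\cS')\le h(\cS)-t,\qquad\dim\cS/\cS'\le mb+(m+v-l)\,h(\cS),
\]
and the inert submodule of $\cS'$ has dimension at least $l+1$.
\end{lemma}

\begin{proof}
The element $u$ is inert for $\cS'$ but not for $\cS$, and $J_{\cS'}\le C_{J_\cS}(\Gamma u)$. This gives the first and last assertions.

Choose $i$ with $u\in X_i\cup Y$. Define $\rho:A_\cB\to J_\cB/K$ by $\rho(a+c_i)=a+\pi c+K$ for $a\in J_\cB$ and $c\in I_\cB$. By (T1), $\rho$ vanishes on $K+F$. The homomorphism $\rho T_\delta(u,\cdot)$ vanishes on the inert submodule and takes values in $(J_\cS+K)/K$. So the condition $\rho T_\delta(u,\cdot)=0$ defines a subgroup of $\cS$ of codimension at most $(m+v-l)h(\cS)$.

If $u\in Y$, this subgroup is $\cS'$. Suppose that $u\in X_i$. For $\delta$ in this subgroup we have $T_\delta(u,Y)\subseteq K$, and $T_\delta(u,x_i)=c_i$ with $\pi c\in K$. Since $\pi$ is injective on $I_\cB$, these $c$ lie in a group of dimension at most $b$. Hence the further condition $T_\delta(u,X_i)\subseteq F$ has codimension at most $mb$, and it implies $\delta\in\cS'$.
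\end{proof}

When $p=2$, steps of rank one are too expensive. We use \eqref{eq:onto} once more to avoid them.

\begin{lemma}\label{lem:rankone}
Let $p=2$, and suppose that every element of $X_0\cup X_1\cup Y$ has rank at most one with respect to $\cS\le\cB$. Then, for some $s$ with $0\le s\le h(\cS)$,
\[
\dim\cS\le\theta b+\frac{mbs}2+\frac{(m+v)s^2}4+\frac{m^2s}{16}+\frac{ms^2}4-\frac{s^3}3+O(k^2).
\]
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups of $\cS$. A submodule of index at most two in $J_\cS$ contains $[J_\cS,\Gamma]$. Therefore $[J_\cS,\Gamma]\le K$.

\smallskip\noindent\emph{Step 1: the action on $J_\cS$.}
Let $U$ be one of $X_0$, $X_1$, $Y$. The maps $[u,\cdot]$ on $J_\cS$, with $u\in U$, form a group of homomorphisms whose images have order at most two. If two non-zero members had different kernels and different images, their sum would have image of order four. So the non-zero members have either a common kernel or a common image. In the first case, one application of Lemma~\ref{lem:vector} makes $U$ centralize $J_\cS$. After passing to a subgroup of codimension $O(k^2)$, we may thus assume that $|[U,J_\cS]|\le2$ for all three choices of $U$.

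Now $G_i$ acts trivially on $[X_i,J_\cS]$ and on $J_\cS/(J_\cS\cap K)$. By equivariance, $[X,G]_i$ centralizes $J_\cS$. In the same way $[Y,\Gamma]$ centralizes $J_\cS$. By \eqref{eq:onto}, so does $Y$. These properties pass to subgroups of $\cS$. Let $s$ be the present value of $h(\cS)$.

\smallskip\noindent\emph{Step 2: an invariant form.}
Suppose that $h=h(\cS)>0$. Identify $[X_0,J_\cS]$ with $\F_2$, and put $X^\perp=\{x\in X:[x_0,J_\cS]=0\}$. The bracket is a perfect pairing between $X/X^\perp$ and $J_\cS/(J_\cS\cap K)$. Hence $\dim X/X^\perp=h$, and $h\le m$. Applying (T4) to $x_0,y,y'$ shows that $T_\delta(Y,Y)\subseteq K$.

Choose $z\in X\setminus X^\perp$ and define
\[
\omega_\delta:X\times Y\longrightarrow\F_2,\qquad\omega_\delta(x,y)=[z_0,T_\delta(x_0,y)]=[z_0,T_\delta(x_1,y)].
\]
The two expressions show that $\omega_\delta$ is invariant under $G_0$ and $G_1$. So it is $\Gamma$-invariant, where $\Gamma$ acts on $X$ through $G$. Let $\Omega$ be the space of these forms, and let $\cS'$ be the kernel of $\cS\to\Omega$. By (T3), $z_0$ centralizes $J_{\cS'}$. Thus $h(\cS')<h$.

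For $x\in X^\perp$, (T4) gives $\omega_\delta(x,y)=-[y,T_\delta(z_0,x_0)]$. Choose a character $\chi$ of $F$ which is non-trivial on $[X_0,J_\cS]$. The elements $y$ for which $\chi$ is trivial on $[y,(I_\cS)_0]$ form a subgroup of $Y$ of index at most $|I_\cS|\le|J_\cS|\le2^{b+h}$. Let $Y^\perp$ be the submodule that they generate. By invariance, all forms in $\Omega$ vanish on $X^\perp\times Y^\perp$.

\smallskip\noindent\emph{Step 3: the dimension of $\Omega$.}
Let $W\le Y$ be any submodule such that $\Omega$ vanishes on $X^\perp\times W$, and put $r=\dim Y/W$. We claim that
\begin{equation}\label{eq:Omega}
\dim\Omega\le h(v-r)+\frac{mr}2+\frac{m^2}{16}.
\end{equation}
Vanishing on $X\times W$ imposes at most $h(v-r)$ linear conditions. As long as some $y\in Y/W$ is not fixed by $\Gamma$, impose the at most $m$ conditions $\omega(X,y)=0$, and enlarge $W$ by the submodule generated by $y$. This raises $\dim W$ by at least two. After at most $m(r-r')/2$ such conditions we reach a trivial module $Y/W$, of dimension $r'$ say.

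The remaining forms vanish on $X\times W$, and by invariance also on $[X,G]\times Y$. By \eqref{eq:onto}, $[X,G]$ maps onto $Y/W$, so $\dim X/[X,G]\le m-r'$. These forms therefore span a space of dimension at most $r'(m-r')$. Since $r'(m/2-r')\le m^2/16$, the claim follows.

If $h\le m/2$, take $W=Y^\perp$ in \eqref{eq:Omega}, and use $r\le b+h$ and $v\le m$. If $h\ge m/2$, take $W=0$ and use
\[
h\Bigl(m+\frac v2-h\Bigr)-\frac{mv}2=(m-h)\Bigl(h-\frac v2\Bigr)\ge0 .
\]
In both cases
\[
\dim\cS/\cS'=\dim\Omega\le\frac{mb}2+\frac{m^2}{16}+h\Bigl(m+\frac v2-h\Bigr).
\]
The right side is non-negative for $0\le h\le m$. Repeat Steps~2 and~3 until $h=0$, and then apply Lemma~\ref{lem:central}. Summing the last bound over $1\le h\le s$ gives the result.
\end{proof}

\subsection{The optimization}

\begin{lemma}\label{lem:cubic}
Let $v,m,b,s,e$ be non-negative real numbers with $v\le m$. Put $w=m+b$, $j=s+e$ and
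\[
P=\frac{v^2(w-v)}2+\frac{mbj}2+\frac{(m+v)j^2}4+\frac{m^2s}{16}+\frac{ms^2}4-\frac{s^3}3-\frac{se^2}8-\frac{e^3}{24}.
\]
Then $P\le\frac2{27}(w+j)^3$, and the inequality is strict if $j>0$.
\end{lemma}

\begin{proof}
Put $t=3v-2w$. Then
\[
32w^3-216v^2(w-v)-108vj^2=8t^2(3v+w)-36tj^2-72wj^2\ge-15j^3-72wj^2 .
\]
This is clear if $t\le0$. If $t>0$, use $3v+w\ge4t$ and the inequality $32t^3+15j^3\ge36tj^2$, which follows from the arithmetic--geometric mean inequality.

We also have $w\ge m$ and $96w^2-216mb=96m^2-24mb+96b^2\ge94m^2$. Therefore
\begin{align*}
32(w+j)^3-432P
&\ge94m^2j-84mj^2+17j^3-27m^2s-108ms^2\\
&\qquad+144s^3+54se^2+18e^3\\
&=s\,(67m^2-192ms+138s^2)\\
&\qquad+e\,\bigl(94m^2-84m(e+2s)+19(e+2s)^2\bigr)\\
&\qquad+s\,(23s^2-25se+29e^2)+16e^3 .
\end{align*}
The three quadratic forms in parentheses have discriminants $-120$, $-88$ and $-2043$, so they are positive definite. The last line is positive when $j>0$.
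\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Lemma~\ref{lem:linear} repeatedly, starting from $\cT_p$, until a blocked subgroup $\cB$ is reached. This happens, since $0$ is blocked. Put $a=\dim J_\cB$. By \eqref{eq:sizes},
\begin{equation}\label{eq:first}
\dim\cT_p/\cB\le\theta(k-v-a).
\end{equation}
As $\cB$ is blocked and $F_\cB$ is bounded, $a\le\dim I_\cB+O(1)\le k-m+O(1)$. Increase $k$ by $O(1)$ so that $m+a\le k$, and then increase $m$ so that $m+a=k$. The bound \eqref{eq:first} remains true.

Suppose first that $3m+2v\le k$. The restrictions of the maps $T_\delta$ to $V\times Y$, for $\delta\in\cT_p$, form a group of dimension at most
\[
(m+v)v(k-v)\le\frac{v(k^2-v^2)}3\le\frac{k^3}{15},
\]
since $v\le k/5$. By (T3), the kernel $\cS$ of this restriction map satisfies $J_\cS\le F_{\cT_p}$. So $\dim\cS=O(k^2)$ by Lemma~\ref{lem:central}. As $1/15<2/27$, the theorem holds in this case.

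Now suppose that $3m+2v>k$. Let $b$ be as in Lemma~\ref{lem:vector}, and put $j=h(\cB)=a-b$ and $w=m+b$. Then $w+j=k$ and $j<2(m+v)$. The bound \eqref{eq:first} and the term $\theta b$ from Lemma~\ref{lem:central} or Lemma~\ref{lem:rankone} add up to $\theta(w-v)$.

Let $p$ be odd. While $h>0$, some element of $X_0\cup Y$ has positive rank, and we apply Lemma~\ref{lem:vector} to it. The step numbered $l=0,1,\dots$ has $h\le j-l$, so it costs at most $mb+(m+v-l/2)(j-l)$. This number is non-negative for all $l<j$. Summing, and finishing with Lemma~\ref{lem:central}, we get
\[
\dim\cT_p\le v^2(w-v)+mbj+\frac{(m+v)j^2}2-\frac{j^3}{12}+O(k^2).
\]
The main term is $2P$ with $s=0$ and $e=j$. By Lemma~\ref{lem:cubic} it is at most $4k^3/27$.

Let $p=2$. Apply Lemma~\ref{lem:vector} as long as some element of $X_0\cup X_1\cup Y$ has rank at least two, and then apply Lemma~\ref{lem:rankone}. Let $s$ be the number given by that lemma, and put $e=j-s$. There are at most $e/2$ steps of the first kind, and the step numbered $l$ has $h\le j-2l$. Their total cost is at most
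\[
\sum_{0\le l<e/2}\bigl(mb+(m+v-l)(j-2l)\bigr)
=\frac{mbe}2+\frac{(m+v)(j^2-s^2)}4-\frac{se^2}8-\frac{e^3}{24}+O(k^2),
\]
all summands being non-negative. Adding \eqref{eq:first} and the bound of Lemma~\ref{lem:rankone}, we obtain
\[
\dim\cT_2\le P+O(k^2)\le\frac2{27}k^3+O(k^2).
\]

In the abelian case, $P$ is replaced by $P'=P-v^2(w-v)/4$. Consider $P'$ on the compact set of parameters with $w+j=1$. If $j>0$, then $P'\le P<2/27$. If $j=0$, then $P'=P/2\le1/27$. So the maximum of $P'$ is less than $2/27$. Let $c'$ be the larger of this maximum and $1/15$.
\end{proof}

\begin{proof}[Proof of Theorem~B(i)]
There is only one skew brace of each prime order, so let $n$ be composite. We have $\sum_pk_p^2\log p\le\ell^2$. By Lemmas~\ref{lem:types} and~\ref{lem:torsor}, by \eqref{eq:index} and by Theorem~\ref{thm:count}, the number of simple skew braces of order $n$ is at most
\[
2^{c_0\varepsilon\ell^3+O(\ell^2)}\prod_pp^{c_pk_p^3}.
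\]
Since $\varepsilon>0$ is arbitrary, the assertion follows.
\end{proof}

The same argument bounds the number of simple left braces, with $c'$ in place of $c_2$.

\section{The extremal family and the asymptotic formula}

Let $T$ and $S$ be finite abelian groups, let $\alpha:S\to\Aut(T)$ be a homomorphism, and let $\psi:T\times T\to S$ be a biadditive map with $\psi(\alpha_st,\alpha_st')=\psi(t,t')$. On the set $T\times S$ define
\begin{equation}\label{eq:product}
\begin{aligned}
(t,s)+(t',s')&=(t+t',\ s+s'+\psi(t,t')),\\
(t,s)\circ(t',s')&=(t+\alpha_st',\ s+s').
\end{aligned}
\end{equation}
The first law is a central extension of $T$ by $S$, and the second is the semidirect product $T\rtimes_\alpha S$. We have
\begin{equation}\label{eq:lambda}
\lambda_{(t,s)}(t',s')=\bigl(\alpha_st',\ s'-\psi(t,\alpha_st')\bigr).
\end{equation}
This map is additive because $\psi$ is biadditive and invariant. Thus \eqref{eq:product} defines a skew brace. For symmetric $\psi$ it is the asymmetric product~\cite{CCS16} of two trivial braces. For non-symmetric $\psi$ its additive group has class exactly two. If $\psi-\psi^{\mathsf T}$ takes values of odd order, the skew brace arises from the symmetric case by the deformation formula of~\cite{DameleIB}, with $\kappa=\psi-\psi^{\mathsf T}$.

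Let $p$ and $q$ be as in Theorem~B(ii). Let $Q$ be the space of vectors with coordinate sum zero in $\F_p^{\,q}$, and let $U$ be the corresponding subspace of $\F_q^{\,p}$. The dot product is non-degenerate on both. The cyclic shifts $\sigma$ of $Q$ and $\tau$ of $U$ are isometries of orders $q$ and $p$ without non-zero fixed vectors. For large $k$ put
\[
h=\lceil\sqrt k\,\rceil,\qquad d=\Bigl\lfloor\frac{2k}{3(q-1)}\Bigr\rfloor,\qquad z=k-1-(q-1)(d+4h),\qquad Z=\F_p^{\,z}.
\]
Since $z\le h^2$, the group $Z$ embeds in $\GL_{2h}(\F_p)$ as a group of block matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Let $H$ be the sum of the natural module and its dual, with the hyperbolic symmetric form. Then $Z$ acts faithfully on $W=Q\otimes H$. This action commutes with $\sigma$ and preserves the product form.

Put
\[
T=Q^d\oplus W\oplus U,\qquad S=Z\oplus\F_p\oplus\F_q .
\]
Let $Z$ act on $W$ as above, let $1\in\F_p$ act on $U$ as $\tau$, and let $1\in\F_q$ act on $Q^d\oplus W$ as $\sigma$. Each acts trivially on the other summands. For a $\sigma$-invariant bilinear map $\beta:Q^d\times Q^d\to Z$ define
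\[
\psi(t,t')=\bigl(\beta(t_1,t_1'),\ \langle t_1,t_1'\rangle+\langle t_2,t_2'\rangle,\ \langle t_3,t_3'\rangle\bigr),
\]
where $t=(t_1,t_2,t_3)$ and $t'=(t'_1,t'_2,t'_3)$. This map is invariant under $S$. Let $B_\beta$ be the skew brace given by \eqref{eq:product}. Its order is $p^kq^p$.

\begin{proposition}\label{prop:simple}
If the values of $\beta$ span $Z$, then $B_\beta$ is simple.
\end{proposition}

\begin{proof}
Let $I\ne0$ be an ideal, and identify $S$ with $0\times S$. If $(t,s)\in I$, then applying $\lambda_{(t',0)}$ and using \eqref{eq:lambda} shows that $\psi(T,t)\le I$. As $\psi(T,t)\neq0$ for $t\ne0$, we get $I\cap S\ne0$.

If $s\in I\cap S$, then $\lambda_{(0,s)}(t,0)-(t,0)$ lies in $I$ and has first coordinate $(\alpha_s-1)t$. Hence
\begin{equation}\label{eq:propagate}
\psi\bigl(T,(\alpha_s-1)T\bigr)\le I\qquad(s\in I\cap S).
\end{equation}
Take $s\in I\cap S$ of prime order. If $s\in Z$ or $s\in\F_q$, then $(\alpha_s-1)W\neq0$, and \eqref{eq:propagate} gives $\F_p\le I$. Otherwise $s$ has a non-zero $\F_p$-coordinate, so $(\alpha_s-1)U=U$. Then \eqref{eq:propagate} gives $\F_q\le I$, and again $\F_p\le I$.

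Thus $\F_p\le I$ in all cases. Two more applications of \eqref{eq:propagate} give first $\F_q\le I$ and then $\psi(Q^d,Q^d)\le I$. So $S\le I$. Finally, the subgroups $(\alpha_s-1)T$ generate $T$. Hence $I$ projects onto $T$, and $I=B_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~B(ii)]
The $\sigma$-invariant bilinear forms on $Q$ are the forms $\langle x,\gamma y\rangle$ with $\gamma\in\F_p[\sigma]$, and they form a space of dimension $q-1$. So the invariant forms on $Q^d$ form a space of dimension $(q-1)d^2$. The values of $\beta$ span $Z$ exactly when its $z$ coordinate forms are linearly independent. The number of non-symmetric $\beta$ with this property is
\[
p^{(q-1)d^2z-O(k)}=p^{\frac{4}{27(q-1)}k^3-O(k^{5/2})}=p^{c_pk^3-O(k^{5/2})}.
\]
All the $B_\beta$ have the same multiplicative group $T\rtimes_\alpha S$. An isomorphism $B_\beta\to B_{\beta'}$ is an automorphism of this group, and together with $\beta$ it determines $\beta'$. The group has at most $p^{O(k^2)}$ automorphisms. Hence each isomorphism class contains at most $p^{O(k^2)}$ of the $B_\beta$. Proposition~\ref{prop:simple} now gives the result.
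\end{proof}

\begin{proof}[Proof of Theorem~A and Corollary~C]
Consider an order $n'=\prod_pp^{k_p}\le n$. Put $\ell_2=k_2$ and $\ell'=\log n'-k_2$. Since $(\log3)^2>5/2$,
\begin{equation}\label{eq:primes}
\sum_pc_pk_p^3\log p\le\frac2{27}\Bigl(\ell_2^3+\frac45\ell'^3\Bigr)\le\frac2{27}(\log n)^3 .
\end{equation}
Summing Theorem~B(i) over $n'\le n$ gives the upper bound in Theorem~A. The lower bound is Theorem~B(ii) with $p=2$ and with $k$ maximal such that $9\cdot2^k\le n$.

For left braces, the same calculation gives the upper bound in Corollary~C with $c=\max\{c',8/135\}<2/27$. For the lower bound, take $p=2$ and $\beta$ symmetric. The symmetric invariant forms on $Q^d$ form a space of dimension at least $d(d-1)$. The count above then gives $2^{k^3/27-O(k^{5/2})}$ simple left braces of order $9\cdot2^k$.

Finally, if $\ell_2\le(1-\eta)\log n$, then by convexity the middle term of \eqref{eq:primes} is at most
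\[
\frac2{27}\max\Bigl\{\frac45,\ (1-\eta)^3+\frac45\eta^3\Bigr\}(\log n)^3 ,
\]
and the maximum is less than $1$. So the simple skew braces of such orders, like the simple left braces, form a vanishing proportion of the total given by Theorem~A.
\end{proof}

\begin{example}
For $p=2$ we may identify $Q$ with $\F_4$, and the coordinate forms of $\beta$ are
\[
(t,t')\longmapsto\operatorname{Tr}_{\F_4/\F_2}\sum_{i,j}a_{ij}\,t_i\,\overline{t'_j},
\]
where $(a_{ij})$ is an arbitrary $d\times d$ matrix over $\F_4$. Any $z$ matrices that are linearly independent over $\F_2$ give a simple skew brace of order $9\cdot2^k$. It is a left brace exactly when all the matrices are Hermitian. For $k=900$ we have $d=300$ and $z=59$. There are more than $2^{10600000}$ choices of matrices, and the multiplicative group has fewer than $2^{820000}$ automorphisms. Hence there are more than $2^{9700000}$ pairwise non-isomorphic simple skew braces of order $9\cdot2^{900}$.
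\end{example}

\end{document}
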